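# The approximation threshold of geometric secluded paths is 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buchin, Polishchuk, Sedov and Voronov proved that it is NP-hard to find an $s$-$t$ path that sees the least area of a polygonal domain, and asked for an approximation algorithm. We give a polynomial-time $(2+\varepsilon)$-approximation for every fixed $\varepsilon>0$. We also show that the problem is as hard to approximate as Vertex Cover, so the constant 2 is best possible. The algorithm solves the more general problem of finding a path that meets the least weight of connected obstacles in the plane, for which the best known ratio was an unspecified constant. On the way we show that the standard LP for that problem has integrality gap exactly 3.

| | Known ratio | New ratio | Lower bound |
|---|---|---|---|
| Geometric Secluded Path | open [1] | $2+\varepsilon$ (Thm. 1) | $2-\varepsilon$ (Thm. 2 and [11]) |
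| Obstacle Removal | $O(1)$ [2, 3] | $2+\varepsilon$ (Thm. 1) | $2-\varepsilon$ [4, 11] |
| Integrality gap of its LP | $O(1)$ [2, 3] | $3$ (Thm. 4) | $3-\varepsilon$ (Appendix B) |

## 1 Introduction and Related work

A path in a polygonal domain is *secluded* if little of the domain is visible from it. Buchin et al. [1] introduced the problem of minimizing the seen area, as a geometric counterpart of secluded paths in graphs [12]. They showed that the shortest path is optimal in a simple polygon and that the problem is NP-hard when there are holes. They left its approximability open.

A path sees a point exactly when it meets the visibility polygon of that point. This ties the problem to *obstacle removal*, also called minimum constraint removal or barrier resilience, in which a path should meet as few given obstacles as possible. Constant ratios were first obtained for unit disks [5, 6], and an approximation scheme is known for similarly sized fat obstacles of bounded ply [7].

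For arbitrary connected obstacles, Kumar, Lokshtanov, Saurabh and Suri [2] improved the ratio from $O(\sqrt n)$ [8] to $O(1)$ by rounding an LP. A simpler proof appears in [3]. The constant comes from a decomposition theorem for region intersection graphs and is not explicit. Finding the right constant is posed as a problem in [2].

Obstacle removal is at least as hard to approximate as Vertex Cover [4]. For Vertex Cover, ratio $\sqrt2-\varepsilon$ is NP-hard [9], and ratio $2-\varepsilon$ is hard under the Unique Games Conjecture [10]. A recent preprint [11] proves NP-hardness of ratio $2-\varepsilon$ unconditionally. We use these results only for lower bounds.

**Contributions and Roadmap.** Our main result is the following.

**Theorem 1.** *For every fixed $\varepsilon>0$, Geometric Secluded Path and Obstacle Removal have deterministic polynomial-time $(2+\varepsilon)$-approximation algorithms. The exponent of the running time is polynomial in $1/\varepsilon$.*

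Section 2 proves the matching lower bound for the seen area and reduces the first problem to the second. Section 3 rounds the LP of [2] with a loss of 3, which is optimal for that LP. Section 4 improves the ratio to $2+\varepsilon$.

We borrow several ideas. Our integer labels refine the parity labels of [3]. The rounding in Section 4.1 is the one for node multiway cut [13]; see [14] for its extension to labelled cycles. Section 4.2 uses Baker's shifting [15]. Guessing elements *outside* the optimum is also the key to the 2-approximation for feedback vertex set in tournaments [16].

**Notation and Problems formulation.** The domain $P$ is closed, has $n$ vertices, and is bounded by disjoint simple polygons. An *obstacle* $u$ is a connected union of finitely many segments and has a weight $w(u)\ge0$. (A connected polygonal region not containing $s$ can be replaced by the edges of a triangulation.) All input numbers are rational.

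- **Geometric Secluded Path:** given $s,t\in P$, minimize the area of the set of points visible from an $s$-$t$ path in $P$.
- **Obstacle Removal:** given obstacles and points $s,t$, minimize the *cost* of an $s$-$t$ path in the plane, that is, the total weight of the obstacles it meets.

## 2 Minimizing seen area

We first strengthen the NP-hardness result of [1]. We keep its "Christmas tree" of widening gadgets, but let all gadgets look into one large room.

**Theorem 2.** *For constants $\lambda\ge1$ and $\varepsilon>0$, a polynomial-time $\lambda$-approximation for Geometric Secluded Path gives a polynomial-time $(\lambda+\varepsilon)$-approximation for Vertex Cover. Hence, by [11], every ratio below 2 is NP-hard.*

*Proof.* Let the graph have vertices $1,\dots,\nu$ and edges $e_1,\dots,e_m$, with $m\geq 1$. Put $\alpha=1/(100\nu m)$ and $L=5m^2\nu/\alpha$. The domain has three parts.

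- The *room* is $[-L,L]\times[0,L]$.
- *Ring* $j$ is the boundary of $[-j,j]\times[-2j,1-2j]$, for $j=1,\dots,m$. Consecutive rings are joined along the $y$-axis. Rings and joins are thickened by $0.1$ in the maximum norm. We set $s=(0,-1)$ and $t=(0,-2m)$.
- Two *tubes*, one for each endpoint of $e_j$, connect the top of ring $j$ to the room. They are parallelograms of height $\ell=2j-1.1$ with horizontal sides of length $\alpha\ell$. Their upper sides are centered at $(x_0,0)$, where $x_0=\pm(j-\frac12)$. The tube for endpoint $i$ has slope $dx/dy=2i\alpha$.

A *sight line* of a tube is a line meeting both its horizontal sides. From the room down to the hole of ring $j$, a sight line stays within $0.1$ of $x=x_0$. In particular, a tube meets no other tube and no other ring. In the room, the sight lines of a tube for vertex $i$ sweep the set
$$|x-x_0-2i\alpha y|\le\alpha(y+\ell/2).$$
This set differs by area at most $2mL$ from the wedge $W_i=\{0\le y\le L,\ |x-2i\alpha y|\le\alpha y\}$. The wedges have disjoint interiors and area $a=\alpha L^2$ each. The $2m$ differences, together with all of the domain below the room, have area at most $5m^2L=a/\nu$.

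Given a vertex cover of size $\tau$, follow the center lines of the corridors, and pass each ring on the side of a covering endpoint. This path sees the room only along sight lines of the chosen tubes. So it sees area at most $(\tau+1/\nu)a$.

Conversely, a path that enters the room sees area at least $2L^2\ge\nu a$, and then we output all vertices. Any other path must, for each $j$, pass under one of the two tubes of ring $j$, from $|x|=j-\frac34$ to $|x|=j-\frac14$. There it crosses every sight line of that tube. The corresponding endpoints form a vertex cover $C$, and the path sees area at least $(|C|-1/\nu)a$.

A $\lambda$-approximate path thus gives a cover of size at most $\lambda\tau+(\lambda+1)/\nu$. Graphs with $\nu<(\lambda+1)/\varepsilon$ are solved by brute force. ∎

### 2.1 Reduction to obstacle removal

**Proposition 3.** *For $\lambda\le3$, a polynomial-time $\lambda$-approximation for Obstacle Removal gives one for Geometric Secluded Path.*

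*Proof.* Draw all lines through two of the following points: $s$, $t$ and the vertices of $P$. They cut $P$ into $O(n^4)$ open cells. Choose a point in each cell, and make its visibility polygon an obstacle whose weight is the area of the cell.

Call an $s$-$t$ path *taut* if it is shortest in its homotopy class. A taut path bends only at vertices of $P$, so it sees each cell entirely or not at all. Its cost therefore equals its seen area. Pulling a path taut takes polynomial time [17], and it makes no new point of any cell visible (this is essentially in [1]; see Appendix A). So the minimum cost of a path in $P$ equals the minimum seen area. Moreover, from any path in $P$ we obtain one whose seen area is at most the cost of the former.

It remains to confine the path to $P$. Obstacles containing $s$ or $t$ are met by every path, so we set them aside. The others are closed sets. Hence we can move $s$ and $t$, and any path between them, slightly into the interior of $P$ without meeting a new obstacle. Finally, add each edge of $P$ as an obstacle of weight $4\,\mathrm{area}(P)$. A $\lambda$-approximate path avoids these edges. ∎

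## 3 A 3-approximation for obstacle removal

We discard every obstacle that by itself meets all $s$-$t$ paths, since every solution pays for it. Triangulate a large box so that $s,t$ are vertices and the obstacles are unions of edges. Let $G$ be the graph of the barycentric subdivision, and let $N$ be its size plus the number of obstacles.

A path between two vertices can be rerouted through the barycenters of the cells it visits without meeting new obstacles. So from now on paths and obstacles are subgraphs of $G$. For a set $U$ of obstacles, let $\delta_U(p,q)$ be the least cost of a $p$-$q$ path when only obstacles of $U$ are counted. This function satisfies the triangle inequality, although $\delta_U(p,p)$ may be positive.

Fix vertices $p\ne q$. A *branch* on a set avoiding $p,q$ is a continuous real function on it that is congruent modulo 1 to
$$\frac1{2\pi}\arg\frac{z-p}{z-q}.$$
Two branches on a connected set differ by an integer. The change of this angle along a closed walk is an integer, the *index* of the walk. (These integers are computed by counting signed crossings with the segment $pq$.) A simple cycle has index $\pm1$ if it separates $p$ from $q$, and index 0 otherwise. This gives Eilenberg's classical criterion:

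> A subgraph avoiding $p,q$ has a branch if and only if it does not separate $p$ from $q$.

In particular, if no component of a set of obstacles separates $p$ from $q$, then neither does the whole set.

A *chain* is a sequence of distinct obstacles in which consecutive ones meet. A *barrier* is a chain that meets every $p$-$q$ path. An inclusion-minimal set of obstacles meeting every $p$-$q$ path is a barrier: it is either a single obstacle, or a cyclic sequence along which branches cannot be made to agree.

A *packing* in $U$ assigns values $y_B\ge0$ to barriers $B\subseteq U$ so that $\sum_{B\ni u}y_B\le w(u)$ for every $u$. We often use the following consequence: the barriers that contain a member of a set $F$ have total value at most $w(F)$. In particular, a packing has value at most $\delta_U(p,q)$.

**Theorem 4.** *Given $U,p,q$, one can find in polynomial time a packing of some value $y$ and a $p$-$q$ path of cost at most $3y$.*

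*Proof.* Consider the LP of [2]: minimize $\sum w(u)x_u$ subject to $x\ge0$ and $\sum_{u\in B}x_u\ge1$ for every barrier $B$. A minimum-weight separating set of obstacles can be found in polynomial time [2, 3, 18]. So the ellipsoid method gives an optimum $x$ and a packing of the same value $y$ with polynomial support.

Delete all obstacles with $x_u\ge\frac13$. Consider a closed walk divided into arcs, each assigned to a remaining obstacle that contains it. Its *length* $\ell$ is the sum of $x_u$ over the arcs. We claim that if its index $m$ is nonzero, then
$$\ell\ge(|m|+2)/3. \tag{1}$$

We use induction on the number of edges. If the walk is a simple cycle, then $|m|=1$ and its obstacles include a barrier, so $\ell\ge1$. Otherwise split it at a repeated vertex into two closed walks, with indices $m_1+m_2=m$ and lengths $\ell_1,\ell_2$. If two parts of one arc end up in the same walk, they are adjacent there and we merge them. Thus $\ell_1,\ell_2\le\ell$. At most two arcs contribute to both walks, so $\ell_1+\ell_2\le\ell+\frac23$.

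If one of the two indices is zero, apply induction to the other walk. Otherwise $\ell\ge(|m_1|+|m_2|+4)/3-\frac23$. This proves (1).

Fix a value $a(z)$ of the angle at each vertex $z\neq p,q$, and a branch $b_u$ on each remaining obstacle. Then $k_u=b_u-a$ is an integer at each vertex of $u$. For all vertices $z,z'$ of $u$, create a directed edge from $z$ to $z'$ of length $3x_u-k_u(z')+k_u(z)$. A directed cycle has length $3\ell-m$ for a corresponding closed walk, and this is nonnegative by (1). Shortest-path distances therefore give a function $g$ such that $g+k_u$ varies by at most $3x_u$ on each $u$.

Choose $\theta$ uniformly in $[0,1)$, and delete $u$ unless $\lfloor g+k_u+\theta\rfloor$ is a constant $c_u$ on its vertices. This deletes $u$ with probability at most $3x_u$. If $u$ survives, then
$$b_u(z)-c_u=a(z)-\lfloor g(z)+\theta\rfloor,$$
and the right side does not depend on $u$. So the survivors have a common branch, and some $p$-$q$ path avoids them. The expected weight deleted in the two steps is at most $3y$. Only polynomially many values of $\theta$ need to be tried. ∎

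## 4 A $(2+\varepsilon)$-approximation

Branches now refer to the pair $s,t$. A *solution* for a set of obstacles is a subset whose deletion leaves $s$ and $t$ unseparated.

For the analysis, fix a simple optimal path $\pi$. Call the obstacles it meets *dead* and the others *alive*. Let $S$ be the set of dead obstacles, so $w(S)=\mathrm{OPT}$. A chain is alive if all its obstacles are. The complement of $\pi$ has a branch, which we call the *true* branch. Any two vertices off $\pi$ are joined by a curve of $O(N)$ segments avoiding $\pi$, so we may take its values at vertices to be $O(N)$ in absolute value.

Section 4.1 shows that knowing the true branch on enough obstacles gives ratio 2. Section 4.2 splits the instance into short pieces. Sections 4.3 and 4.4 show that, in a short piece, a constant number of guesses reveals the true branch on a substantial part of what matters. Section 4.5 iterates this.

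### 4.1 Labelled obstacles

A *state* is a set $A$ of obstacles, some of which carry a branch, called their *label*. We write $U\subseteq A$ for the unlabelled obstacles. The state is *correct* if every labelled alive obstacle carries the true branch. Labels of dead obstacles are arbitrary.

**Lemma 5.** *Given a state, one can find a solution for $A$ in polynomial time. If the state is correct, this solution weighs at most $2w(S\cap A)+3y$, where $y$ is the value of the packing of Theorem 4 for $U,s,t$.*

*Proof.* Consider a sequence of at most $2N$ obstacles of $A$, with repetitions allowed and a common vertex chosen for each consecutive pair. Call it a *conflict* if its first and last obstacles are labelled, and continuing the first label along the sequence does not give the last label. Minimize $\sum w(u)x_u$ over $x\ge0$, subject to every conflict having $x$-sum at least 1. In a correct state every conflict contains a dead obstacle, so the optimum is at most $w(S\cap A)$.

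Given $x$, let $d(u)$ be the least $x$-sum of a chain from a labelled obstacle to $u$, not counting $u$ itself. Give each reachable unlabelled $u$ a temporary label by continuation along such a chain. A conflict with sum below 1 exists if and only if there are obstacles $u,v$ whose labels differ at a common vertex and
$$d(u)+x_u+d(v)+x_v<1.$$
This is a separation oracle, so we can compute an optimal $x$.

Choose $\theta$ uniformly in $[0,\frac12)$ and delete each $u$ with $d(u)\le\theta<d(u)+x_u$. This happens with probability at most $2x_u$, and we take the best $\theta$. Call $u$ *inner* if $d(u)+x_u\le\theta$. The labels of inner obstacles agree wherever they meet. Every labelled obstacle, and every obstacle meeting an inner one, is inner or deleted. So each remaining component that contains a labelled obstacle has a branch.

All other components are subsets of $U$. To deal with them, also delete the obstacles of $U$ on the path given by Theorem 4. ∎

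Our aim is to reach correct states in which $y$ is small. We measure progress by the *potential*
$$\Psi=\delta_U(s,t)+w(S\cap U).$$

### 4.2 Splitting into pieces

Fix an integer $k\ge2$ and a state. Let $\mathcal C$ be the support of the packing for $U,s,t$. For $\mathcal D\subseteq\mathcal C$, write $y(\mathcal D)$ for its total value.

In the union of each $C\in\mathcal C$, fix a simple cycle $\hat C$ separating $s$ from $t$. Disjoint cycles of this kind are nested. We write $K<K'$, and say that $K$ lies *below* $K'$, if $K$ is strictly on the $s$-side of $K'$. The words "above" and "between" are also meant strictly. We add $\{s\}$ and $\{t\}$ as the lowest and highest "cycles".

For any four of these cycles $K<K'<K''<K'''$, take the intersection graph of the obstacles of $A$ lying between $K$ and $K'''$, with vertex capacities $w$. Compute a maximum flow from the obstacles meeting $K'$ to those meeting $K''$. Compute also a decomposition of this flow into polynomially many paths, and a minimum vertex cut. Let $\mathcal R$ be the list of all these paths, over all quadruples, together with all single obstacles of $A$. This is a list of polynomially many chains.

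A *split* is specified by cycles $K_1<\dots<K_m$ from $\mathcal C$ (possibly $m=0$) and a residue class $J$ modulo $k$. Put $K_j=\{s\}$ for $j\le0$ and $K_j=\{t\}$ for $j>m$. The split deletes:

- the *tall* obstacles, which are those that meet two consecutive cycles $K_j,K_{j+1}$;
- for each $j\in J$ with $1\le j<m$, the minimum cut $F_j$ for $K_{j-1},K_j,K_{j+1},K_{j+2}$.

Each remaining component is put into the *piece* $A_j$, where $j\in J$ is the largest index such that the component lies above $K_j$. Pieces inherit the labels. Different pieces do not meet, so they can be solved independently.

**Lemma 6.** *The piece $A_j$ lies between $K_j$ and $K_{j+k+1}$, and is determined by $K_{j-1},\dots,K_{j+k+2}$.*

*Proof.* Suppose a remaining component meets both $K_i$ and $K_{i+1}$ for some $i\in J$. Take a shortest chain in it that meets both. The first obstacle is not tall, so it lies between $K_{i-1}$ and $K_{i+1}$. Likewise the last lies between $K_i$ and $K_{i+2}$. The others meet neither $K_i$ nor $K_{i+1}$, and so lie between them. The chain therefore contains a member of $F_i$, a contradiction. Taking $i=j+k$ gives the first claim.

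To find $A_j$, it thus suffices to know which obstacles meeting the region between $K_j$ and $K_{j+k+1}$ are deleted. Such an obstacle is tall if and only if it meets two consecutive cycles among $K_{j-1},\dots,K_{j+k+2}$. Since $k\ge2$, the only deleted cuts it can belong to are $F_j$ and $F_{j+k}$. ∎

For $C,C'\in\mathcal C$, write $C\prec C'$ if $\hat C<\hat C'$ and no alive chain of $\mathcal R$ meets both cycles. A connected set that meets two nested cycles meets every cycle between them. So $C\prec C'$ remains true if we replace $C$ by a lower barrier or $C'$ by a higher one. In particular, $\prec$ is a strict partial order. The algorithm does not know this order.

**Lemma 7.** *There is a split in which all tall obstacles are dead, the deleted cuts weigh at most $3w(S\cap A)/k$, and no piece contains a $\prec$-increasing sequence of more than $k+2$ barriers.*

*Proof.* Let $K_1,\dots,K_m$ be the cycles of a longest $\prec$-increasing sequence. Tall obstacles are dead, because $\mathcal R$ contains all single obstacles.

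Every path of the flow that defines $F_j$ contains a dead obstacle. Hence $w(F_j)$ is at most the weight of the dead obstacles of $A$ between $K_{j-1}$ and $K_{j+2}$. Each obstacle is counted in this way for at most three indices $j$. So for some residue class $J$ the cuts weigh at most $3w(S\cap A)/k$.

By Lemma 6, an increasing sequence inside $A_j$ can replace the terms numbered $j,\dots,j+k+1$ of the longest sequence. It therefore has at most $k+2$ terms. ∎

### 4.3 Hints

We now work inside one piece. Here $U$ is its current set of unlabelled obstacles, and $\delta=\delta_U$. Costs and distances refer to $\delta$.

For a vertex $p$ and a number $r$, compute the path of Theorem 4 from $p$ to every vertex (the trivial path for $p$ itself). Let $D_p$ be the union of those paths that cost at most $3r$. It contains every vertex within distance $r$ of $p$. Each of its vertices is joined to $p$ inside $D_p$ at cost at most $3r$.

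Suppose $D_p$ and $D_q$ are nonempty and disjoint. For each $u\in U$ meeting both, fix a path $\gamma_u\subseteq u$ from $D_p$ to $D_q$ with no inner vertex in $D_p\cup D_q$. Let $\kappa$ be a closed curve running closely around a fixed spanning tree of $D_p$. It crosses each $\gamma_u$ once, on its first edge. Let $\Lambda(p,q,r)$ be the list of these obstacles in the order of the crossings along $\kappa$, with ties broken arbitrarily. As $p,q,r$ vary, there are only polynomially many lists.

A *hint* is one of the following two operations.

- **Rooting.** Choose a connected subgraph $Z$ and a branch on it with values $O(N)$. Label every obstacle of $U$ that meets $Z$, so that its label agrees with this branch at some common vertex. The subgraph $Z$ must be one of:
  - a path, possibly a single vertex, in a fixed spanning tree of an obstacle;
  - the union of consecutive obstacles of a chain from $\mathcal C$, from $\mathcal R$, or from the packing for the current $U$ and some pair $p,q$.

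  The hint is *correct* if $Z$ avoids $\pi$ and the branch is the true one.

- **Deletion.** Delete all obstacles of $U$ through one vertex, or all obstacles in one interval of a list $\Lambda(p,q,r)$. The hint is *correct* if all these obstacles are dead.

There are polynomially many hints, and correct hints preserve correctness of the state.

For the analysis, let $\pi'$ be a cheapest $s$-$t$ path with respect to the unlabelled obstacles of the state *before the split*. Let $T$ be the set of those obstacles that it meets. Put
$$\Pi=\pi\cup\pi',\qquad X=(S\cup T)\cap U.$$
So $\Pi$ is connected, and $X$ consists of the obstacles of $U$ that meet $\Pi$. Hints can only shrink $X$. In Lemmas 8 and 9, weights are scaled so that $w(X)\le1$.

Call the piece *$\rho$-stable* if every correct hint removes weight less than $\rho$ from $X$. In a stable piece, the members of $X$ through any one vertex weigh less than $\rho$: use deletion if the vertex is on $\pi$, and rooting otherwise. In particular, each member of $X$ weighs less than $\rho$.

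The next lemma is the heart of the proof. It says that in a stable piece, little of $X$ stretches between two distant places. For $d,\beta\in(0,1]$, put
$$c=\lceil24/d\rceil,\qquad b=16c,\qquad r(d)=\frac d{312b},\qquad \rho(d,\beta)=\min\Big\{r(d),\frac\beta{8b}\Big\}.$$

**Lemma 8.** *Let the piece be $\rho$-stable with $\rho\le\rho(d,\beta)$, and let $\delta(p,q)\ge d$. Let $Y$ consist of the members of $X$ that have a vertex within distance $r=r(d)$ of $p$ and a vertex within distance $r$ of $q$. Then $w(Y)<\beta$.*

*Proof.* Suppose $w(Y)\ge\beta$. Since $6r<d$, the sets $D_p,D_q$ are disjoint, and $Y$ is contained in the list $\Lambda(p,q,r)$. Each member of $Y$ weighs less than $w(Y)/(8b)$. So we can divide the list into $b$ intervals, each containing weight between $w(Y)/(2b)$ and $2w(Y)/b$ of $Y$. By stability, deleting one of these intervals is not a correct hint. Hence the $i$th interval contains an alive obstacle $a_i$.

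Extend $\gamma_{a_i}$ inside $D_p$ and $D_q$ to a $p$-$q$ path $\Gamma_i$, at additional cost at most $6r$. Let $\Gamma=\bigcup_i\Gamma_i$. Rooting at $a_i$ with the true branch is a correct hint, so $a_i$ meets weight less than $\rho$ of $X$. This has two consequences:

- The set $Y'$ of members of $Y$ that avoid all $a_i$ satisfies $w(Y\setminus Y')\le b\rho$.
- The dead obstacles of $U$ that meet $\Gamma$ weigh at most $b(\rho+6r)\le7br$.

The $a_i$ divide the list, read cyclically, into $b$ *sectors*. Each sector contains weight at most $4w(Y)/b$ of $Y$.

*Claim. If $u,u'\in Y'$ lie in different sectors, then every obstacle that meets both $\gamma_u$ and $\gamma_{u'}$ meets $\Gamma$.*

To prove it, choose $a_i,a_j$ that alternate with $u,u'$ in the cyclic order. Let $\gamma,\gamma'$ be the arcs $\gamma_u,\gamma_{u'}$ without their endpoints. They avoid $\Gamma\cup D_p\cup D_q$. An edge set with all degrees even two-colors its complement in the plane, and these colorings add modulo 2.

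Close up $\gamma_{a_i}$ and $\gamma_{a_j}$ through spanning trees of $D_p$ and $D_q$, using for $D_p$ the tree that defines $\kappa$. Modulo 2 this gives an even edge set $E$. An arc of $\kappa$ from $\gamma$ to $\gamma'$ crosses $E$ exactly once, so $E$ gives $\gamma$ and $\gamma'$ different colors.

The even set $\Gamma_i+\Gamma_j$ differs from $E$ by an even set inside $D_p$ and an even set inside $D_q$. The former gives $\gamma$ and $\gamma'$ the same color, because $\gamma\cup D_q\cup\gamma'$ is connected and avoids $D_p$. By symmetry, so does the latter. Hence $\Gamma_i\cup\Gamma_j$ separates $\gamma$ from $\gamma'$. This proves the claim.

Now take the packing for $U,p,q$ and scale it down to value $d/3$. For a barrier $B$, let $\mu(B)$ be the fraction of $w(Y)$ carried by those $u\in Y$ for which $\gamma_u$ meets $B$. Each $\gamma_u$ extends to a $p$-$q$ path at additional cost at most $6r$, and every barrier meets that path. Therefore
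$$\sum_By_B\,\mu(B)\ge d/3-6r. \tag{2}$$

Call $B$ *plain* if it has at most $c$ dead obstacles and none of them meets $\Gamma$. The other barriers have total value at most $1/c+7br$.

A plain barrier has at most $c+1$ maximal runs of alive obstacles. By stability, each run meets weight less than $\rho$ of $Y$. By the claim, each dead obstacle of $B$ meets paths $\gamma_u$ with $u\in Y'$ from only one sector. So
$$\mu(B)\,w(Y)\le b\rho+(c+1)\rho+c\cdot\frac{4w(Y)}b\le\frac{w(Y)}2.$$
Together with (2), this gives $d/3-6r\le d/6+1/c+7br$. Hence $d/6\le d/24+13br=d/12$, a contradiction. ∎

Call $u\in X$ *spread* if it contains two vertices of $\Pi$ at distance more than $3d$.

**Lemma 9.** *For every $d\in(0,1]$ there are $M$ and $\rho>0$, with $M$ and $1/\rho$ polynomial in $1/d$, such that in a $\rho$-stable piece:*

1. *there is a set of fewer than $M$ vertices (the net) such that every vertex of $\Pi$ is within distance $d$ of one of them;*
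2. *the spread obstacles weigh at most $d$ in total.*

*Proof.* Put
$$\eta=r(d),\quad r'=r(\eta),\quad M=\lceil4/r'\rceil,\quad \beta=\frac d{2M^2},\quad \rho=\min\{\rho(d,\beta),\rho(\eta,\beta),r'/2\}.$$
Let the net be a maximal set of vertices of $\Pi$ with pairwise distances more than $\eta$. Every vertex of $\Pi$ is within $\eta\le d$ of the net. This includes the net points themselves, since $\delta(p,p)<\rho$ on $\Pi$.

Suppose the net has $M$ points $p_1,\dots,p_M$. Walk along $\Pi$ from $p_i$ towards another net point. Stop as soon as the set $X_i$ of obstacles of $U$ met so far weighs at least $r'/2$. Each vertex adds less than $\rho$, so $w(X_i)\le r'$. Lemma 8, with $\eta$ in place of $d$, gives $w(X_i\cap X_j)<\beta$ for $i\ne j$. Then $w(X)\ge Mr'/2-\binom M2\beta>1$, which is impossible. This proves (1).

A spread obstacle comes within $\eta$ of two net points whose distance is at least $3d-2\eta\ge d$. By Lemma 8, each such pair accounts for weight less than $\beta$. This proves (2). ∎

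### 4.4 Decreasing the potential

**Lemma 10.** *Let $A_j$ be a piece of the split from Lemma 7, with unlabelled set $U_j$. Let $\mathcal D_j$ consist of the barriers of $\mathcal C$ that are contained in $A_j$ and have at most $k$ dead obstacles. There is a sequence of at most $H(k)=k^{O(1)}$ correct hints after which the potential of the piece is at most*
$$w(T\cap U_j)+w(S\cap U_j)-y(\mathcal D_j)+\tfrac1k\,w\big((S\cup T)\cap U_j\big).$$

*Proof.* If $w((S\cup T)\cap U_j)=0$, then the potential and all the terms vanish. Otherwise scale this weight to 1. Put $d=1/(100k^3)$ and take $M,\rho$ from Lemma 9.

*Step 1: stabilizing.* As long as some correct hint removes weight at least $\rho$ from $X$, apply it. After at most $1/\rho$ hints the piece is $\rho$-stable. Let $\Delta$ be the total weight removed from $X$. For the rest of the proof, $X$, the net and the spread obstacles refer to this moment. Later hints only decrease $\delta$. We have
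$$w(T\cap X)+w(S\cap X)\le w(T\cap U_j)+w(S\cap U_j)-\Delta. \tag{3}$$
Let $\mathcal D$ consist of the barriers of $\mathcal D_j$ that contain no spread obstacle and no obstacle removed from $X$. Then
$$y(\mathcal D)\ge y(\mathcal D_j)-\Delta-d. \tag{4}$$

Every $C\in\mathcal D$ meets $\pi'$. Choose an obstacle $u_C\in C\cap T$ and a vertex $z_C\in u_C\cap\pi'$. Assign $C$ to a net point within distance $d$ of $z_C$. For each net point that is used, choose one of its barriers as *representative*.

Among the representatives take a maximal $\prec$-increasing sequence, and call its members *centers*. By Lemma 7 there are at most $k+2$ centers. Every other representative is incomparable with some center.

*Step 2: joining representatives to centers.* Let $C,C'\in\mathcal D$ be incomparable. We show that $O(k)$ correct hints make $\delta(z_C,z_{C'})\le6kd$.

By the definition of $\prec$, either the two barriers meet, or an alive chain of $\mathcal R$ meets both. Root at that chain, if there is one, and at all maximal alive runs of $C$ and $C'$. Paths inside the rooted sets now cost nothing. There is a walk from $z_C$ to $z_{C'}$ that stays inside them, except for at most $2k$ passages through dead obstacles of $C$ and $C'$.

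Consider such a passage through $v$, from a vertex $z_1$ to a vertex $z_2$. From $z_i$, follow the spanning tree of $v$ towards $\pi$, up to the first vertex $z_i'$ on $\pi$. Root at this tree path without its last vertex, unless nothing is left. These two hints are correct. Since $v\in X$ is not spread, $\delta(z_1',z_2')\le3d$. So after the hints $\delta(z_1,z_2)\le3d$, and the bound follows.

Join each representative to a center in this way, using $O(kM)$ hints in total. Now let $C\in\mathcal D$. Every vertex of $u_C\cap\pi'$ is within $3d$ of $z_C$. In turn, $z_C$ is within $2d$ of the chosen vertex of its representative. Hence every vertex of $u_C\cap\pi'$ is within $5d+6kd\le11kd$ of $z_{C^*}$ for some center $C^*$. Color the vertex by one such center.

*Step 3: shortcutting.* Walk along $\pi'$ from $s$. At the first colored vertex, take a detour of cost at most $22kd$ to the last vertex of the same color. Then continue along $\pi'$ in the same manner. There are at most $k+2$ detours, and outside them the walk meets no obstacle $u_C$.

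The obstacles $u_C$ belong to $T\cap X$. Their set weighs at least $y(\mathcal D)$, since every barrier of $\mathcal D$ contains one of them. So now
$$\delta(s,t)\le w(T\cap X)-y(\mathcal D)+22k(k+2)d.$$
The unlabelled dead obstacles weigh at most $w(S\cap X)$. Add these two bounds and apply (3) and (4). The terms $\Delta$ cancel, and the remaining error is $(22k(k+2)+1)d\le1/k$. ∎

**Proposition 11.** *Consider a correct state on $A$ with potential $\Psi$ and packing value $y$. There is a split, and a sequence of at most $H(k)$ correct hints for each piece, such that:*

1. *the deleted alive obstacles weigh at most $3w(S\cap A)/k$;*
2. *the potentials of the resulting states sum to at most $\Psi-y+6w(S\cap A)/k$.*

*Proof.* Use Lemmas 7 and 10. Alive obstacles are deleted only in the cuts, which gives (1).

Let $U$ be the unlabelled set before the split. Put $W=w(S\cap A)$, and let $h$ be the weight of the tall obstacles in $U$. We have $\Psi=w(T)+w(S\cap U)$ and $w(T)\le W$.

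A barrier of $\mathcal C$ belongs to some $\mathcal D_j$ unless it contains a tall obstacle, a member of a cut, or more than $k$ dead obstacles. Hence
$$\sum_jy(\mathcal D_j)\ge y-h-3W/k-W/k.$$
Tall obstacles are dead and belong to no piece, so
$$\sum_j\big(w(T\cap U_j)+w(S\cap U_j)\big)\le\Psi-h.$$
The error terms of Lemma 10 sum to at most $2W/k$. Summing that lemma over the pieces gives (2). ∎

### 4.5 The algorithm

*Proof of Theorem 1.* By Proposition 3 it suffices to treat Obstacle Removal. Assume $\varepsilon\le1$, and put $R=\lceil27/\varepsilon\rceil$ and $k=R^2$. We start from the state with all obstacles and no labels, and recurse to depth $R$. A call returns the lighter of two solutions.

- **Stop.** Apply Lemma 5.
- **Split** (not available at depth $R$). Choose the split that minimizes the deleted weight plus the weights of the solutions for its pieces. To solve a piece, try every sequence of at most $H(k)$ hints, recurse on the resulting state, and add the obstacles deleted by the hints. Keep the best result.

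The output is a solution whether or not the hints are correct.

The best split is found by dynamic programming along $K_1,K_2,\dots$, remembering the last $k+4$ cycles and the position modulo $k$. This is possible because pieces (by Lemma 6) and cuts depend on at most $k+4$ consecutive cycles. Each tall obstacle is charged to the unique $j$ such that it meets $K_j$ and $K_{j+1}$ but not $K_{j-1}$. A call thus makes $N^{O(k+H(k))}$ recursive calls. The running time is polynomial, with exponent $(1/\varepsilon)^{O(1)}$.

To bound the ratio, apply Proposition 11 to the initial state, then to all resulting states, and so on. This gives generations $0,\dots,R$ of correct states. The states of one generation have disjoint sets of obstacles. Let $y_i$ be the sum of the packing values in generation $i$. The initial potential is $2\,\mathrm{OPT}$, and potentials are nonnegative. Therefore
$$\sum_{i<R}y_i\le(2+6R/k)\,\mathrm{OPT},$$
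and some $i<R$ has $y_i\le(2/R+6/k)\,\mathrm{OPT}$.

The algorithm does at least as well as following these choices and stopping at generation $i$. In that solution, each dead obstacle is paid for once if it was deleted earlier, and is counted twice in Lemma 5 otherwise. The alive obstacles deleted earlier weigh at most $3R\cdot\mathrm{OPT}/k$. The total is at most
$$2\,\mathrm{OPT}+\frac{3R}k\mathrm{OPT}+3y_i\le\Big(2+\frac9R+\frac{18}{R^2}\Big)\mathrm{OPT}\le(2+\varepsilon)\,\mathrm{OPT}.$$
We output any $s$-$t$ path in $G$ that avoids the undeleted obstacles. ∎

## 5 Conclusion

We determined the approximation threshold for minimizing the seen area and for removing connected obstacles. We close with two remarks.

**Secluded paths in graphs.** Obstacle Removal is equivalent to finding a path with fewest colors in a planar graph in which every color class is connected [2]. Giving each closed neighborhood its own color yields the Secluded Path problem of [12]. So Theorem 1 gives ratio $2+\varepsilon$ for Secluded Path in planar graphs, where [12] obtained ratio 6.

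**The running time.** The algorithm of Theorem 1 is far from practical, whereas that of Theorem 4 solves a single LP. We do not know whether ratio $2+\varepsilon$ is possible with an exponent independent of $\varepsilon$. We also do not know whether ratio exactly 2 is possible in polynomial time.

## Appendix A Taut paths

The following is the essential-cut argument of [1], carried out in the universal cover.

**Lemma 12.** *Let $p$ lie in an open cell from the proof of Proposition 3. If an $s$-$t$ path does not see $p$, then neither does the taut path homotopic to it.*

*Proof.* Lift both paths, with common endpoints, to the universal cover of $P$. Let $V$ be any lift of the visibility polygon of $p$. It is bounded by parts of the boundary and by chords, and each chord cuts off a pocket from the cover. The lift of the given path avoids $V$. So its endpoints lie in one pocket, off the chord.

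A shortest path between them stays in the closed pocket, since an excursion could be shortcut along the chord. The point $p$ is not collinear with two vertices, so the pocket has angles less than $180^\circ$ at both ends of the chord. A shortest path in the pocket bends only at reflex vertices of the pocket, and hence does not touch the chord. Thus the lift of the taut path avoids $V$. ∎

## Appendix B The integrality gap

**Proposition 13.** *For every $m\ge3$ there is an instance with $m$ obstacles of weight 1 whose optimum is at least $m-2$ and whose LP value is at most $m/3$.*

*Proof.* View the sphere without $s$ and $t$ as the cylinder $(\mathbb R/(m+3)\mathbb Z)\times\mathbb R$. Let $u_i$ be the polygonal line through
$$(\tfrac12-i,\,-i),\quad(1,\,-i),\quad(2,\,m+1-i),\quad(m+3-i,\,m+1-i),\quad(m+3-i,\,-m).$$
The resulting graph can be redrawn polygonally in the plane.

For $i<j$, the last segment of $u_i$ crosses the first segment of $u_j$ shifted by one period. There are no other intersections. So the union of any two obstacles is a tree, and every barrier has at least three members. Hence $x\equiv\frac13$ is feasible.

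For $i<j<l$, the cycle in $u_i\cup u_j\cup u_l$ goes $1+1-1=1$ time around the cylinder. So any three obstacles separate $s$ from $t$, and every path meets at least $m-2$ obstacles. ∎
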